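\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\wb}{\widetilde{B}}
\newcommand{\ex}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\lip}{\operatorname{lip}_{\alpha}}
\newcommand{\ch}{\operatorname{Ch}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Isometries for sum norms]
{Isometries for sum norms on spaces of maps with values in arbitrary Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study spaces of vector-valued maps whose norm is the supremum norm plus a seminorm that vanishes on the constants. For domains with more than one point, and under a mild regularity condition, we prove that every surjective isometry preserves the two summands separately, with a single exception in real dimension two. This extends a theorem of Hatori and Oi from values in $C(Y)$ to values in arbitrary real or complex Banach spaces, and removes the hypotheses of complex-linearity and self-adjointness. We determine all surjective isometries between spaces $\Lip(X,E)$ with the sum norm for compact $X$, and obtain a representation for every complete $X$. Among complete separable metric spaces $\Lip(X,E)$ determines $X$; without separability it does not.
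\end{abstract}
\maketitle

\section{Introduction}
By the Banach--Stone theorem, the surjective linear isometries of $C(Y)$ are weighted composition operators. For spaces of Lipschitz or differentiable maps the corresponding question depends on the norm and on the space of values; see \cite{fj}. This paper concerns the sum norm $\|F\|_\infty+p(F)$, where $p$ is a seminorm such as the Lipschitz number $L(F)$. By the Mazur--Ulam theorem a distance preserving surjection between normed spaces is real-linear up to a translation. We therefore lose nothing by letting \emph{isometry} mean \emph{real-linear isometry}.

Rao and Roy \cite{rr} found the complex-linear isometries of $\Lip([0,1])$ and $C^1([0,1])$ for the sum norm. Jarosz \cite{ja} proved that, on a large class of spaces of scalar functions, a surjective complex-linear isometry which fixes $1$ preserves the supremum norm. Jarosz and Pathak \cite[Example 8]{jp} stated the form of the isometries of $\Lip(X)$ for compact $X$. Hatori and Oi \cite[Theorem 8]{ho} confirmed this statement and extended it to admissible quadruples of type L, which are certain self-adjoint Banach algebras of $C(Y)$-valued maps. Hatori \cite[Theorem 14]{ha} relaxed their hypotheses slightly, and the real-linear isometries of the complex algebra $\Lip(X)$ were found in \cite[Theorem 6]{ho2}. For noncommutative values, Oi described the \emph{unital} surjective complex-linear isometries of $\Lip(X,\mathcal A)$, first for matrix algebras \cite{oi1} and then for unital $C^*$-algebras with trivial center \cite[Theorem 1.2]{oi2}. These are the strongest results on $\Lip(X,E)$ with the sum norm that we know of. All of them use complex scalars, a compact domain and a multiplication on the values. For the different problem posed by the norm $\max\{\|F\|_\infty,p(F)\}$, see \cite{ms} and the references there.

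We show that no hypothesis on the space of values is needed. The main result, Theorem \ref{main}, gives the canonical form of a surjective isometry between quadruples of type S (Definition \ref{typeS}). Here the values lie in any real or complex Banach space and $p$ is any seminorm whose kernel is the space of constants. The cases which the theorem excludes are real exceptions (Example \ref{sharp}). Corollary \ref{CY} recovers the theorems of \cite{ho,ha} under fewer hypotheses. Corollary \ref{Lip} lists all surjective isometries of $\Lip(X,E)$, $\lip(X,E)$, $C^1([0,1],E)$ and $C^1(\T,E)$, and Corollary \ref{Cstar} removes both $U(1)=1$ and the condition on the center from Oi's theorem. Theorem \ref{complete} treats arbitrary complete metric spaces.

The proof runs as follows. The essential point is that an isometry $U$ preserves the supremum norm (Proposition \ref{split}). The earlier arguments first determine $U(1)$, or assume that it is $1$. We instead examine all the ways of writing $\|\cdot\|_\infty+p$ as a sum of two seminorms $q_1+q_2$, and prove that $q_i\ge a_i\|\cdot\|_\infty$ for some $a_1,a_2\ge0$ with $a_1+a_2=1$ (Lemmata \ref{A}, \ref{B} and \ref{C}). If $q_1$ has a nonzero kernel, then $a_2=1$. The device of adding constants and using bump functions comes from Jarosz \cite{ja}. When the domain is finite, the values are real and $p=0$, our lemmata reduce to the classical fact that a cross-polytope of dimension at least three has only trivial Minkowski summands (see \cite{sh}). Once the supremum norm is preserved, the standard methods of extreme points and centralizers \cite{be,fj} give the form of $U$.

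\section{Preliminaries}
\subsection{Spaces of vector-valued maps}
All Banach spaces are nonzero, and a complex space is also regarded as a real one. Dimensions, seminorms and linear functionals are real unless we say otherwise. For a normed space $E$ let $\ex(E)$ be the set of extreme points of the closed unit ball of the real dual of $E$, with the weak$^*$ topology. By the Krein--Milman theorem, for each $e\in E$ there is $\xi\in\ex(E)$ with $\xi(e)=\|e\|$.

Let $X$ be a Hausdorff space and $E$ a Banach space. We write $C_b(X,E)$ for the space of bounded continuous maps and identify $E$ with the constant maps. Put $(f\otimes e)(x)=f(x)e$ and $\delta_x(F)=F(x)$. For a subspace $A$ of $C_b(X,E)$, the symbol $\ex(A)$ always refers to the \emph{supremum norm}. The following is a vector-valued variant of a notion in \cite{ja}.

\begin{definition}\label{regular}
Let $O$ be an open neighborhood of $x\in X$. A \emph{bump for $(x,O)$} is a function $f:X\to[0,1]$, not necessarily continuous, with $f(x)=1$ and $f=0$ off $O$. A real-linear subspace $A$ of $C_b(X,E)$ is \emph{regular} if $E\subset A$ and, for all such $x,O$, all $v\in E$ and all $\eps>0$, there are $F\in A$ and a bump $f$ for $(x,O)$ with $\|F-f\otimes v\|_\infty\le\eps$.
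\end{definition}

For a metric space $X$, we denote by $\Lip(X,E)$ the space of bounded maps with
\[
L(F)=\sup_{x\ne x'}\frac{\|F(x)-F(x')\|}{d(x,x')}<\infty,
\]
normed by $\|F\|_\infty+L(F)$. It is regular, since there are Lipschitz bumps. For $0<\alpha<1$, $\lip(X,E)$ is the subspace of $\Lip((X,d^\alpha),E)$ of those $F$ for which $\|F(x)-F(x')\|/d(x,x')^\alpha\to0$ uniformly as $d(x,x')\to0$. We give $[0,1]$ and the unit circle $\T$ the arc length metric and differentiate with respect to arc length. Then $C^1(X,E)$, with the norm $\|F\|_\infty+\|F'\|_\infty$, is a subspace of $\Lip(X,E)$, because $\|F'\|_\infty=L(F)$.

\begin{lemma}\label{extreme}
If $A\subset C_b(X,E)$ is regular, then $\xi\circ\delta_x\in\ex(A)$ for all $x\in X$ and $\xi\in\ex(E)$.
\end{lemma}
\begin{proof}
Suppose that $\|\xi\circ\delta_x\pm\beta\|\le1$, so that $|\beta(H)|\le\|H\|_\infty-\xi(H(x))$ for $H\in A$. As $\xi$ is extreme, $\beta=0$ on $E$. It remains to show that $\beta(G)=0$ when $G(x)=0$ and $\|G\|_\infty\le1$. Given $\eps>0$, take a unit vector $v$ with $\xi(v)>1-\eps$ and put $O=\{z:\|G(z)\|<\eps\}$. Choose $F$ as in Definition \ref{regular}. Both $H=F$ and $H=F+G$ satisfy $\|H\|_\infty\le1+2\eps$ and $\xi(H(x))\ge1-2\eps$. Hence $|\beta(G)|\le8\eps$.
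\end{proof}

\subsection{Quadruples of type S}
Let $\K$ be $\R$ or $\C$. The letter S stands for the sum norm.

\begin{definition}\label{typeS}
Let $X$ be a compact Hausdorff space, $E$ a Banach space over $\K$, and $B$ a unital point separating $\K$-subalgebra of $C(X,\K)$ with uniform closure $\overline B$. Let $\wb$ be a normed real-linear subspace of $C(X,E)$. We call $(X,E,B,\wb)$ a \emph{quadruple of type S} if
\begin{itemize}
\item[(1)] $B\otimes E\subset\wb$, and $\lambda\circ F\in\overline B$ for every $F\in\wb$ and every continuous $\K$-linear functional $\lambda$ on $E$;
\item[(2)] the norm of $\wb$ is $\|\cdot\|_\infty+p$, where $p$ is a seminorm with kernel $E$.
\end{itemize}
\end{definition}

If $B$ is conjugate closed, as it always is when $\K=\R$, then $\overline B=C(X,\K)$ and the second half of (1) is automatic. In particular the admissible quadruples of type L of \cite{ho} and the natural $C(Y)$-valuezations of \cite{ha} are of type S.

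The Choquet boundary $\ch(B)$ is the set of $x\in X$ whose only representing probability measure for $B$ is the point mass. It equals $X$ when $B$ is conjugate closed. We use two standard facts \cite[Sections 6 and 8]{ph}. Each function in $\overline B$ attains its norm on $\ch(B)$. If $O$ is an open neighborhood of $x\in\ch(B)$, there is $g\in\overline B$ with $g(x)=1=\|g\|_\infty$ and $|g|<1$ off $O$. By the first fact and (1), restriction to $\ch(B)$ preserves the supremum norm on $\wb$, and $\ch(B)$ is a singleton only if $X$ is. Part (i) of the next lemma is essentially \cite[Proposition 2]{ja}.

\begin{lemma}\label{choquet}
Let $(X,E,B,\wb)$ be a quadruple of type S.
\begin{itemize}
\item[(i)] The restriction of $\wb$ to $\ch(B)$ is regular.
\item[(ii)] The map $(x,\xi)\mapsto\xi\circ\delta_x$ is a homeomorphism of $\ch(B)\times\ex(E)$ onto $\ex(\wb)$.
\end{itemize}
\end{lemma}
\begin{proof}
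(i) For $\K=\R$ use Urysohn's lemma. For $\K=\C$ take $x,O,g$ as above, and let $\eta>0$. The function $\psi(\zeta)=1-(1-\zeta)^s$, $s>0$, belongs to the disk algebra and fixes $0$ and $1$. On the closed disk, $(1-\zeta)^s$ has modulus at most $2^s$ and argument in $[-s\pi/2,s\pi/2]$. So for small $s$ the range of $\psi$ lies within $\eta$ of $[0,1]$. For large $n$ the function $b=\psi\circ g^n\in\overline B$ satisfies $|b|\le\eta$ off $O$. Put $f=0$ off $O$, and for $z\in O$ let $f(z)$ be the point of $[0,1]$ nearest to $b(z)$. Then $f$ is a bump and $\|b-f\|_\infty\le\eta$. Now approximate $b$ from $B$ and use $B\otimes E\subset\wb$.

(ii) By (i) and Lemma \ref{extreme} the map takes values in $\ex(\wb)$. It is continuous on the product of $X$ and the dual unit ball of $E$. The functional $\xi\circ\delta_x$ determines $\xi$, by restriction to $E$, and if $\xi\ne0$ it determines $x$, by restriction to $B\otimes E$.

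The functionals $\xi\circ\delta_x$ with $x\in X$ and $\|\xi\|\le1$ form a weak$^*$ compact symmetric set which norms $(\wb,\|\cdot\|_\infty)$. By Milman's theorem every element of $\ex(\wb)$ has this form, and clearly then $\xi\in\ex(E)$. Let $\mu$ be a representing measure for $x$. Since $\xi$ is the real part of a $\K$-linear functional, (1) shows that $\xi\circ\delta_x$ is the barycenter of the image of $\mu$ under the injection $z\mapsto\xi\circ\delta_z$. An extreme point is the barycenter only of its point mass \cite[Proposition 1.4]{ph}. Hence $x\in\ch(B)$, and our map is bijective.

Finally, if $\xi_i\circ\delta_{x_i}\to\xi\circ\delta_x$ in $\ex(\wb)$, then $\xi_i\to\xi$. Every cluster point $z$ of $(x_i)$ in $X$ satisfies $\xi\circ\delta_z=\xi\circ\delta_x$, so $z=x$. Thus $x_i\to x$.
\end{proof}

\subsection{The centralizer}
Let $Z(E)$ be the algebra of bounded real-linear operators $T$ on $E$ such that $\xi\circ T=a_T(\xi)\xi$, with $a_T(\xi)\in\R$, for every $\xi\in\ex(E)$. This is the centralizer of the real space $E$; see \cite{be,hww}. The map $T\mapsto a_T$ is an isometric isomorphism onto a closed unital algebra of bounded real functions on $\ex(E)$. So we may identify $Z(E)$ with $C(Y_E,\R)$ for a compact Hausdorff space $Y_E$, and there is a map $\kappa:\ex(E)\to Y_E$ with dense range such that
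\[
\xi(ze)=z(\kappa(\xi))\,\xi(e),\qquad z\in C(Y_E,\R),\ e\in E,\ \xi\in\ex(E).
\]
The centralizer is \emph{trivial} if $Y_E$ is a singleton. This holds if $E$ is strictly convex or smooth, since two nonzero functions on $Y_E$ with disjoint supports produce an isometric copy of the real space $\ell^\infty_2$ in $E$.

Suppose that $E$ is complex and $\xi\in\ex(E)$. The functionals $e\mapsto\xi(\gamma e)$, $\gamma\in\T$, are extreme and meet every line through $0$ in the plane which they span. Hence $a_T$ is constant on them, and each $T\in Z(E)$ is complex-linear. Thus $Z(E)$ is the self-adjoint part of the complex centralizer. For a unital $C^*$-algebra the latter consists of the multiplications by central elements \cite[Sections I.3 and V.4]{hww}, so $Y_E$ is the maximal ideal space of the center.

\subsection{Preliminaries on convex functions}
Let $g:E\to\R$ be convex and $\eps\ge0$. A linear functional $\beta$ is an \emph{$\eps$-subgradient} of $g$ at $e$ if $\beta(w)\le g(e+w)-g(e)+\eps$ for all $w\in E$.

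\begin{lemma}\label{segment}
Let $g,h:E\to\R$ be convex. Suppose that at each point of a segment they have a common $\eps$-subgradient for every $\eps>0$. Then $g-h$ is constant on the segment.
\end{lemma}
\begin{proof}
Restricting to a line, we may assume that $E=\R$. Then $g$ and $h$ are locally Lipschitz, and differentiable off a countable set. At a point of differentiability, taking $w=\pm\sqrt\eps$ shows that the $\eps$-subgradients tend to the derivative as $\eps\to0$. Hence $(g-h)'=0$ almost everywhere on the segment.
\end{proof}

\begin{lemma}\label{sigma}
Let $\nu_1,\nu_2$ be seminorms on $E$ with $\nu_1+\nu_2=\|\cdot\|$, and let $\xi\in\ex(E)$.
\begin{itemize}
\item[(i)] There is a unique linear functional $\sigma(\xi)$ with $\sigma(\xi)\le\nu_1$ and $\xi-\sigma(\xi)\le\nu_2$.
\item[(ii)] Let $g_1,g_2:E\to\R$ be convex, with $|g_i(u)-g_i(w)|\le\nu_i(u-w)$ for all $u,w$. If $\xi$ is an $\eps$-subgradient of $g_1+g_2$ at $e$, then $\sigma(\xi)$ is an $\eps$-subgradient of $g_1$ at $e$.
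\end{itemize}
\end{lemma}
\begin{proof}
If $\beta$ and $\beta'$ both satisfy the inequalities in (i), then $\xi\pm(\beta-\beta')\le\nu_1+\nu_2$. As $\xi$ is extreme, $\beta=\beta'$. In the situation of (ii),
\[
\xi(w)-g_2(e+w)+g_2(e)\le g_1(e+w)-g_1(e)+\eps,\qquad w\in E.
\]
The left side is concave and the right side is convex. By the Hahn--Banach theorem some affine function $\beta(w)+c$ lies between them, and $w=0$ gives $0\le c\le\eps$. So $\beta$ and $\xi-\beta$ are $\eps$-subgradients at $e$ of $g_1$ and $g_2$ respectively. In particular $\beta\le\nu_1+\eps$ and $\xi-\beta\le\nu_2+\eps$, and by homogeneity $\beta\le\nu_1$ and $\xi-\beta\le\nu_2$. The case $g_i=\nu_i$, $e=0$ gives the existence in (i), and uniqueness then gives (ii).
\end{proof}

\section{Isometries on quadruples of type S}
We now state the main result. The seminorm of $\wb_j$ is denoted by $p_j$.

\begin{theorem}\label{main}
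For $j=1,2$ let $(X_j,E_j,B_j,\wb_j)$ be a quadruple of type S in which $X_j$ has more than one point, and assume that $\dim\wb_1>2$. Let $U:\wb_1\to\wb_2$ be a surjective isometry. Then
\[
\|UF\|_\infty=\|F\|_\infty,\qquad p_2(UF)=p_1(F),\qquad F\in\wb_1.
\]
There are a surjective isometry $V:E_1\to E_2$ and a continuous map $\varphi:\ch(B_2)\times\ex(E_2)\to\ch(B_1)$ such that each $\varphi(\cdot,\xi)$ is a homeomorphism onto $\ch(B_1)$ and
\begin{equation}\label{form}
\xi\big(UF(x)\big)=\xi\big(VF(\varphi(x,\xi))\big)
\end{equation}
for all $F\in\wb_1$, $x\in\ch(B_2)$ and $\xi\in\ex(E_2)$. Moreover:
\begin{itemize}
\item[(a)] $\varphi(x,\xi)=\varphi(x,\xi')$ whenever $\|\xi-\xi'\|<1$.
\item[(b)] If $B_1$ and $B_2$ are conjugate closed, then $\varphi(x,\xi)=\Phi(x,\kappa(\xi))$ for a map $\Phi:X_2\times Y_{E_2}\to X_1$ which is continuous in the second variable. If in addition $E_2$ has trivial centralizer, then $UF=V\circ F\circ\varphi$ for a single homeomorphism $\varphi:X_2\to X_1$.
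\end{itemize}
\end{theorem}

The condition $\dim\wb_1>2$ fails only when $X_1$ has two points and $E_1=\R$. In particular it always holds for complex values. The space $Y_{E_2}$ in (b) takes over the role which $Y_2$ has in \cite[Theorem 8]{ho}.

\section{Preservation of the supremum norm}
This section is devoted to the following proposition. It needs no compactness, and the kernels of the seminorms may be larger than the constants.

\begin{prop}\label{split}
For $j=1,2$ let $X_j$ be a Hausdorff space with more than one point, $A_j$ a regular subspace of $C_b(X_j,E_j)$, and $p_j$ a seminorm on $A_j$ which vanishes on $E_j$. Assume that $\dim A_1>2$. If $U:A_1\to A_2$ is a surjective isometry for the norms $\|\cdot\|_\infty+p_j$, then $\|UF\|_\infty=\|F\|_\infty$ for every $F\in A_1$.
\end{prop}

In the next three lemmata $X$ has more than one point, $A\subset C_b(X,E)$ is regular, and $p,q_1,q_2$ are seminorms on $A$ such that
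\begin{equation}\label{dec}
q_1+q_2=\|\cdot\|_\infty+p,\qquad p=0\ \text{on } E.
\end{equation}
Thus $p(F+e)=p(F)$ for $e\in E$. The restrictions $\nu_i=q_i|_E$ satisfy $\nu_1+\nu_2=\|\cdot\|$, and $\sigma$ is the map given by Lemma \ref{sigma}.

\begin{lemma}\label{A}
There are $a_1,a_2\ge0$ with $a_1+a_2=1$ and $\nu_i=a_i\|\cdot\|$.
\end{lemma}
\begin{proof}
Fix $v\in E$ and put $h(e)=\max\{\|e+v\|,\|e-v\|\}$. Take $x\ne z$ in $X$. If $f$ is a bump for $(x,X\setminus\{z\})$, the range of $(2f-1)\otimes v$ lies in the segment $[-v,v]$ and contains both endpoints. Hence $\|(2f-1)\otimes v+e\|_\infty=h(e)$. By regularity there are $F_n\in A$ such that $\|F_n+e\|_\infty\to h(e)$ for every $e\in E$. Taking limits along a free ultrafilter, put
\[
g_i(e)=\lim_n\big(q_i(F_n+e)-q_i(F_n)\big),\qquad i=1,2.
\]
The sequences are bounded by $\nu_i(e)$. The functions $g_i$ are convex, they satisfy $|g_i(u)-g_i(w)|\le\nu_i(u-w)$, and $g_1+g_2=h-\|v\|$ by \eqref{dec}.

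Let $C=\{e:\|e-v\|\le\|e+v\|\}$. For $e\in C$ choose $\xi\in\ex(E)$ with $\xi(e+v)=\|e+v\|=h(e)$. Then $\xi$ is a $0$-subgradient at $e$ both of $g_1+g_2$ and of $\nu_1(\cdot+v)+\nu_2(\cdot+v)$. By Lemma \ref{sigma}, $\sigma(\xi)$ is a common $0$-subgradient of $g_1$ and $\nu_1(\cdot+v)$ at $e$.

The set $C$ is star-shaped about $v$. Indeed, if $e\in C$ and $e_s=v+s(e-v)$ with $0\le s\le1$, then
\[
\|e_s+v\|\ge\|e+v\|-(1-s)\|e-v\|\ge s\|e-v\|=\|e_s-v\|.
\]
By Lemma \ref{segment}, $g_1-\nu_1(\cdot+v)$ is constant on $C$. Since $0\in C$ and $g_1(0)=0$,
\[
g_1(e)=\nu_1(e+v)-\nu_1(v)\quad\text{if }\|e-v\|\le\|e+v\|.
\]
The same argument with $-v$ in place of $v$, and the same $g_1,g_2$, gives
\[
g_1(e)=\nu_1(e-v)-\nu_1(v)\quad\text{if }\|e+v\|\le\|e-v\|.
\]
So $\|e+v\|=\|e-v\|$ implies $\nu_1(e+v)=\nu_1(e-v)$. Any two unit vectors can be written as $e+v$ and $e-v$. Hence $\nu_1$ is constant on the unit sphere, and the lemma follows.
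\end{proof}

\begin{lemma}\label{B}
The function $r_i=q_i-a_i\|\cdot\|_\infty$ satisfies $r_i(F+e)=r_i(F)$ for all $F\in A$ and $e\in E$.
\end{lemma}
\begin{proof}
By symmetry let $i=1$. By Lemma \ref{A} and the uniqueness in Lemma \ref{sigma}, $\sigma(\xi)=a_1\xi$. Fix $F$ and put $g_k(e)=q_k(F+e)$ and $h(e)=\|F+e\|_\infty$, so that $g_1+g_2=h+p(F)$. Given $e\in E$ and $\eps>0$, choose $x\in X$ and $\xi\in\ex(E)$ with $\xi(F(x)+e)\ge h(e)-\eps$. Then
\[
h(e+w)\ge\xi(F(x)+e+w)\ge h(e)-\eps+\xi(w),
\]
so $\xi$ is an $\eps$-subgradient of $h$ at $e$. Hence $a_1\xi$ is an $\eps$-subgradient at $e$ of $a_1h$ and, by Lemma \ref{sigma}, of $g_1$. By Lemma \ref{segment}, $g_1-a_1h$ is constant on $E$.
\end{proof}

\begin{lemma}\label{C}
If $\dim A>2$, then $q_i\ge a_i\|\cdot\|_\infty$ on $A$.
\end{lemma}
\begin{proof}
We drop the index $i$. For a function $s$ on $C_b(X,E)$ or on $A$ put
\[
\Delta_s(F,G)=s(F+G)+s(F-G)-2s(F),
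\]
and write $\Delta_\infty$ when $s=\|\cdot\|_\infty$. We have $0\le\Delta_q(F,G)\le2q(G)$. By Lemma \ref{B}, $\Delta_q-a\Delta_\infty$ does not change when constants are added to its two arguments. Therefore
\begin{equation}\label{key}
2q(G)\ge a\big(\Delta_\infty(F,G)-\Delta_\infty(F+e,G+e')\big)
\end{equation}
for all $F,G\in A$ and $e,e'\in E$.

Let $G\in A$. We must show that $r(G)\ge0$. By Lemma \ref{B} we may suppose that $G$ is not constant, and we may add any constant to it. We first arrange, with $M=\|G\|_\infty>0$, that
\begin{equation}\label{two}
\text{for each $\eps>0$ there are $x\ne z$ with }\|G(x)\|,\|G(z)\|>M-\eps.
\end{equation}

Suppose that $X$ has at least three points. If \eqref{two} fails, there is $x$ with $\|G(x)\|>\sup_{z\ne x}\|G(z)\|$. Put $G_t=G-tG(x)$. The continuous function $t\mapsto\|G_t(x)\|-\sup_{z\ne x}\|G_t(z)\|$ is positive at $0$ and nonpositive at $1$. We replace $G$ by $G_t$ for a zero $t$ of this function.

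Suppose that $X=\{x,z\}$. Then $\dim E\ge2$. Put $b=(G(x)-G(z))/2$. The odd function $c\mapsto\|c+b\|-\|c-b\|$ has a zero $c$ on the connected unit sphere of $E$. After adding a constant we have $G(x)=c+b$ and $G(z)=c-b$. So in this case we obtain $\|G(x)\|=\|G(z)\|=M$ and also $G(x)\ne-G(z)$.

Now let $0<\eps<M$, take $x,z$ as in \eqref{two}, and put
\[
u=\frac{G(x)}{\|G(x)\|},\qquad u'=-\frac{G(z)}{\|G(z)\|}.
\]
We choose a point $w$, an open neighborhood $O$ of $w$ and a vector $v\ne0$ as follows.
\begin{itemize}
\item If $u\ne u'$, let $w=x$, $z\notin O$ and $v=u-u'$.
\item If $u=u'$, then $X$ has a third point $w$. Let $x,z\notin O$ and $v=-u$.
\end{itemize}
Shrink $O$ so that $\|G(\cdot)-G(w)\|\le\eps$ on $O$, and put $\lambda=2M/\|v\|$. By regularity there are a bump $f$ for $(w,O)$ and $F\in A$ such that $\|F-H\|_\infty\le\eps$, where $H=\lambda(u'+f\otimes v)$.

In both cases $\|H\|_\infty=\lambda$, $H(x)=\lambda u$ and $H(z)=\lambda u'$. Evaluating $H+G$ at $x$ and $H-G$ at $z$, we get
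\[
\Delta_\infty(H,G)\ge\|G(x)\|+\|G(z)\|\ge2M-2\eps.
\]
Put $e=-\lambda u'$ and $e'=-G(w)$. The map $H+e=\lambda f\otimes v$ has supremum norm $2M$ and vanishes off $O$. The map $G+e'$ is bounded by $\eps$ on $O$ and by $2M$ everywhere. Hence
\[
\Delta_\infty(H+e,G+e')\le2\eps.
\]
Replacing $H$ by $F$ changes each of these two quantities by at most $4\eps$. Thus \eqref{key} gives $2q(G)\ge a(2M-12\eps)$. Letting $\eps\to0$ we obtain $r(G)\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{split}]
The seminorms $q_1(F)=p_2(UF)$ and $q_2(F)=\|UF\|_\infty$ on $A_1$ satisfy \eqref{dec} with $p=p_1$. Since $q_1$ vanishes on the nonzero space $U^{-1}(E_2)$, Lemma \ref{C} gives $a_1=0$. Hence $a_2=1$, and Lemma \ref{C} gives $\|UF\|_\infty\ge\|F\|_\infty$. As $\dim A_2=\dim A_1$, the same argument applies to $U^{-1}$.
\end{proof}

\section{Proof of Theorem \ref{main}}
\begin{proof}[Proof of Theorem \ref{main}]
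By Lemma \ref{choquet}(i), Proposition \ref{split} applies to the restrictions of $\wb_j$ to $\ch(B_j)$. So $U$ preserves the supremum norm, and hence $p_2\circ U=p_1$. In particular $U$ maps the kernel $E_1$ of $p_1$ onto the kernel $E_2$ of $p_2$. Put $V=U|_{E_1}$.

The map $k\mapsto k\circ U$ is a homeomorphism of $\ex(\wb_2)$ onto $\ex(\wb_1)$. By Lemma \ref{choquet}(ii) there is a homeomorphism
\[
(\varphi,\eta):\ch(B_2)\times\ex(E_2)\to\ch(B_1)\times\ex(E_1)
\]
such that $\xi\circ\delta_x\circ U=\eta(x,\xi)\circ\delta_{\varphi(x,\xi)}$. On the constants this reads $\eta(x,\xi)=\xi\circ V$, which proves \eqref{form}. Since $\xi\mapsto\xi\circ V$ is a bijection of $\ex(E_2)$ onto $\ex(E_1)$, each $\varphi(\cdot,\xi)$ is a homeomorphism onto $\ch(B_1)$.

To prove (a), let $w\ne w'$ in $\ch(B_1)$ and $\zeta,\zeta'\in\ex(E_1)$. Testing on maps close to $f\otimes v$, where $f$ is a bump at $w$ which vanishes at $w'$, shows that $\|\zeta\circ\delta_w-\zeta'\circ\delta_{w'}\|\ge1$ in the norm dual to $\|\cdot\|_\infty$. On the other hand $\|\xi\circ\delta_x\circ U-\xi'\circ\delta_x\circ U\|\le\|\xi-\xi'\|$. This gives (a).

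To prove (b), fix $x\in X_2$. For a real-valued $f\in B_1$, the operator $Te=U(f\otimes V^{-1}e)(x)$ on $E_2$ satisfies $\xi\circ T=f(\varphi(x,\xi))\xi$ by \eqref{form}, so it belongs to $Z(E_2)$. Thus there is a unique $\theta_x(f)\in C(Y_{E_2},\R)$ with
\[
\theta_x(f)(\kappa(\xi))=f(\varphi(x,\xi)),\qquad\xi\in\ex(E_2).
\]
By uniform approximation the same holds for every $f\in C(X_1,\R)$. As $\kappa$ has dense range, $\theta_x$ is a unital homomorphism from $C(X_1,\R)$ into $C(Y_{E_2},\R)$. It is therefore the composition with a continuous map $\Phi(x,\cdot):Y_{E_2}\to X_1$, and $\Phi(x,\kappa(\xi))=\varphi(x,\xi)$. If $Y_{E_2}$ is a singleton, then $\varphi$ does not depend on $\xi$, and \eqref{form} gives $UF=V\circ F\circ\varphi$.
\end{proof}

\section{Examples and applications of Theorem \ref{main}}
\begin{example}
Let $E$ be any Banach space. Together with the corresponding scalar algebras, the following spaces form quadruples of type S:
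\begin{itemize}
\item $\Lip(X,E)$ and $\lip(X,E)$ for a compact metric space $X$;
\item $C^n([0,1],E)$ and $C^n(\T,E)$ with $p(F)=\sum_{k=1}^n\|F^{(k)}\|_\infty/k!$;
\item the continuous maps of bounded variation on $[0,1]$, with $p$ the total variation.
\end{itemize}
For an example which is not self-adjoint, let $E$ be complex, $X$ the closed unit disk and $B$ the polynomials. Let $\wb$ consist of the continuous maps which are holomorphic with bounded derivative in the interior, and put $p(F)=\|F'\|_\infty$.
\end{example}

\begin{example}\label{sharp}
Both restrictions in Theorem \ref{main} are necessary, and regularity cannot be omitted from Proposition \ref{split}.

(1) Let $X=\{x,z\}$ with $d(x,z)=2$. Write $F\in\Lip(X,\R)$ as $F(x)=s+t$, $F(z)=s-t$. Then $\|F\|=|s|+2|t|$, and the isometry $(s,t)\mapsto(2t,s/2)$ preserves neither the constants nor the supremum norm.

(2) If $X_1$ is a singleton, one may take $E_1=\Lip([0,1],\R)$. Then $\Lip(X_1,E_1)$ is isometric to $\Lip([0,1],\R)$.

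(3) Let $A$ be the space of affine functions $F=c+\langle w,\cdot\rangle$ on the Euclidean unit disk, so that $\|F\|_\infty=|c|+|w|$. Put $p_1(F)=|w|$ and $p_2(F)=3|w|$. The map $(c,w)\mapsto(c,w/2)$ is an isometry between the two sum norms which does not preserve the supremum norm.
\end{example}

In the next corollary $C(Y)$ is the complex algebra on a compact Hausdorff space $Y$, and we write $F(x,y)$ for $F(x)(y)$. Singletons are allowed.

\begin{cor}\label{CY}
For $j=1,2$ let $(X_j,C(Y_j),B_j,\wb_j)$ be a quadruple of type S over $\C$, and let $U:\wb_1\to\wb_2$ be a surjective isometry. Then there are a unimodular $h\in C(Y_2)$, a homeomorphism $\tau:Y_2\to Y_1$, a clopen set $Y'\subset Y_2$ and a continuous map $\varphi:\ch(B_2)\times Y_2\to\ch(B_1)$, with each $\varphi(\cdot,y)$ a surjective homeomorphism, such that for $F\in\wb_1$ and $x\in\ch(B_2)$
\[
UF(x,y)=
\begin{cases}
h(y)\,F(\varphi(x,y),\tau(y)),& y\in Y',\\[2pt]
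h(y)\,\overline{F(\varphi(x,y),\tau(y))},& y\in Y_2\setminus Y'.
\end{cases}
\]
If $U$ is complex-linear, then $Y'=Y_2$. If in addition each $\wb_j$ is a Banach algebra of functions with maximal ideal space $X_j\times Y_j$, then $\ch(B_j)$ may be replaced by $X_j$.
\end{cor}
\begin{proof}
By the real-linear Banach--Stone theorem (see \cite{mi}), for a surjective isometry $V:C(Y_1)\to C(Y_2)$ there are $h,\tau,Y'$ as above such that $Vg=h\cdot(g\circ\tau)$ on $Y'$ and $Vg=h\cdot\overline{g\circ\tau}$ off $Y'$. This settles the case where both $X_j$ are singletons.

Suppose that exactly one of them is a singleton. Passing to $U^{-1}$ if necessary, let it be $X_1$. Then $\wb_1=C(Y_1)$ with the supremum norm. As $\dim\wb_2\ge4$, the space $Y_1$ has more than one point. Apply Proposition \ref{split} to the regular space $C(Y_1,\C)$ with the zero seminorm, and to the restriction of $\wb_2$ to $\ch(B_2)$. It gives $p_2=0$, which is impossible because $\wb_2$ contains nonconstant maps.

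In the remaining case Theorem \ref{main} applies. The functionals $\xi_{y,\gamma}(g)=\operatorname{Re}(\gamma g(y))$, $\gamma\in\T$, belong to $\ex(C(Y_2))$. By (a) and the connectedness of $\T$, the point $\varphi(x,\xi_{y,\gamma})$ does not depend on $\gamma$. Call it $\varphi(x,y)$. This map is continuous, since $y\mapsto\xi_{y,1}$ is weak$^*$ continuous. The formula now follows from \eqref{form} and the form of $V$.

If $U$ is complex-linear, then so is $V$, and $Y'=Y_2$. Under the last hypothesis, $U_0=\bar hU$ is a unital complex-linear isometry of $\wb_1$ onto $\wb_2$ for the supremum norms. It extends to the uniform closures. A unital surjective complex-linear isometry between uniform algebras is multiplicative \cite{na}. So $U_0$ is the composition with a homeomorphism of $X_2\times Y_2$ onto $X_1\times Y_1$. Its second coordinate is $\tau(y)$, because $U_0g=g\circ\tau$ for $g\in C(Y_1)$. Its first coordinate is the required $\varphi$.
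\end{proof}

Thus \cite[Theorem 8]{ho} remains true without self-adjointness, without the requirement that the operator $D$ defining the seminorm preserve real functions, and without the invariance of the seminorm under unimodular functions on $Y$.

\begin{cor}\label{Lip}
For $j=1,2$ let $X_j$ be a compact metric space with more than one point and $E_j$ a Banach space. Let $\mathcal L$ stand for $\Lip$, for $\lip$, or, when $X_1=X_2$ is $[0,1]$ or $\T$, for $C^1$. Assume that $\dim\mathcal L(X_1,E_1)>2$. Then the formula
\begin{equation}\label{formLip}
\xi\big(UF(x)\big)=\xi\big(VF(\Phi(x,\kappa(\xi)))\big),\qquad x\in X_2,\ \xi\in\ex(E_2),
\end{equation}
is a one-to-one correspondence between the surjective isometries $U:\mathcal L(X_1,E_1)\to\mathcal L(X_2,E_2)$ and the pairs $(V,\Phi)$ such that $V:E_1\to E_2$ is a surjective isometry, $\Phi:X_2\times Y_{E_2}\to X_1$ is continuous, and each $\Phi(\cdot,t)$ is a distance preserving bijection.
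\end{cor}
\begin{proof}
Write $\varrho=d^\alpha$ in the case of $\lip$ and $\varrho=d$ otherwise, so that $p$ is the Lipschitz number for $\varrho$. For a functional $\xi$ of norm one on $E$ we have
\begin{equation}\label{metric}
\varrho(x,x')=\sup\{\xi(F(x)-F(x')):F\in\mathcal L(X,E),\ p(F)\le1\}.
\end{equation}
To see that the supremum is large enough, take $F=f\otimes e$ with $\|e\|=1$. For $\Lip$ use $f=d(\cdot,x')$, for $C^1$ use its mollifications, and for $\lip$ use $f=s^{\alpha-1}\min\{d(\cdot,x'),s\}$ with $s=d(x,x')>0$.

Let $U$ be a surjective isometry, and take $V$ and $\Phi$ from Theorem \ref{main}. Since $U$ preserves the seminorm, \eqref{form} and \eqref{metric} show that $\Phi(\cdot,t)$ is a distance preserving bijection for $t$ in the range of $\kappa$. By density, $\Phi(\cdot,t)$ preserves distances for every $t$. It is onto, because $X_1$ and $X_2$ are isometric and compact. Equicontinuity in $x$ and continuity in $t$ make $\Phi$ continuous. By Lemma \ref{choquet}(ii) and density, $U$ determines $(V,\Phi)$.

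Conversely, let $(V,\Phi)$ be given. At most one $U$ satisfies \eqref{formLip}. Since $F\mapsto V\circ F$ is a surjective isometry, we may assume that $E_1=E_2=E$ and that $V$ is the identity. For $F=\sum_if_i\otimes e_i$ with $f_i\in C(X_1,\R)$ put
\begin{equation}\label{tensor}
UF(x)=\sum_if_i(\Phi(x,\cdot))\,e_i,
\end{equation}
where $f_i(\Phi(x,\cdot))\in C(Y_E,\R)=Z(E)$. Then \eqref{formLip} holds, so $U$ is well defined and preserves the supremum norm. Such maps $F$ are dense in $C(X_1,E)$. Hence $U$ extends to a map $C(X_1,E)\to C(X_2,E)$ which still satisfies \eqref{formLip}. Consequently
\[
\|UF(x)-UF(x')\|\le\sup\{\|F(w)-F(w')\|:d(w,w')=d(x,x')\}.
\]
So $U$ maps $\Lip$ into $\Lip$ and $\lip$ into $\lip$, and does not increase $p$. In the case of $C^1$ let $s(t)=1$ if $\Phi(\cdot,t)$ preserves orientation and $s(t)=-1$ otherwise. Then $s\in C(Y_E,\R)$. The difference quotients of $F\in C^1$ converge uniformly to $F'$, so \eqref{formLip} shows that $(UF)'=s\,U(F')$. Thus $UF\in C^1$.

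Finally, $(x,t)\mapsto(\Phi(x,t),t)$ is a homeomorphism, so the same construction applies to the maps $\Phi(\cdot,t)^{-1}$. By \eqref{formLip} it gives the inverse of $U$. Hence $U$ is a surjective isometry.
\end{proof}

\begin{cor}\label{Cstar}
Let $X_j$ and $\mathcal L$ be as in Corollary \ref{Lip}. Let $\mathcal A_1,\mathcal A_2$ be unital $C^*$-algebras, and identify the center of $\mathcal A_2$ with $C(Y)$. The surjective complex-linear isometries $U:\mathcal L(X_1,\mathcal A_1)\to\mathcal L(X_2,\mathcal A_2)$ are exactly the linear maps, continuous for the supremum norms, which are given by
\[
U(f\otimes a)(x)=f(\Phi(x,\cdot))\,u\,J(a),\qquad f\in\mathcal L(X_1,\C),\ a\in\mathcal A_1.
\]
Here $u$ is any unitary of $\mathcal A_2$, $J:\mathcal A_1\to\mathcal A_2$ is any Jordan $*$-isomorphism, and $\Phi:X_2\times Y\to X_1$ is any continuous map such that each $\Phi(\cdot,t)$ is a distance preserving bijection.
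\end{cor}
\begin{proof}
Apply Corollary \ref{Lip} with $Y_{\mathcal A_2}=Y$. By \eqref{tensor}, $U$ is complex-linear if and only if $V$ is. By Kadison's theorem \cite{ka} the surjective complex-linear isometries $V:\mathcal A_1\to\mathcal A_2$ are the maps $uJ(\cdot)$.
\end{proof}

\section{Lipschitz maps on complete metric spaces}
Without compactness, the maps $\Phi(\cdot,t)$ of Corollary \ref{Lip} have to be replaced by partially defined ones. Passing to the completion of $X$ does not change $\Lip(X,E)$, so we consider complete spaces. For $t\in Y_E$ and $e\in E$ put
\[
\|e\|_t=\inf_O\,\sup\{|\xi(e)|:\xi\in\ex(E),\ \kappa(\xi)\in O\},
\]
where $O$ runs through the neighborhoods of $t$. For $E=C(Y)$ this is $|e(t)|$. In general $\|\cdot\|_t$ is a seminorm, $t\mapsto\|e\|_t$ is upper semicontinuous, and
\[
|\xi(e)|\le\|e\|_{\kappa(\xi)},\qquad\|e\|_t\le\|e\|,\qquad\|ze\|_t=|z(t)|\,\|e\|_t\quad(z\in Z(E)).
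\]
Call $S\subset Y_E$ \emph{norming} if $\|e\|=\sup_{t\in S}\|e\|_t$ for all $e\in E$. A norming set is nonempty.

\begin{theorem}\label{complete}
For $j=1,2$ let $X_j$ be a complete metric space with more than one point and $E_j$ a Banach space. Assume that $\dim\Lip(X_1,E_1)>2$, and let $U:\Lip(X_1,E_1)\to\Lip(X_2,E_2)$ be a surjective isometry. Then there are a surjective isometry $V:E_1\to E_2$ and, for each $t\in Y_{E_2}$, a distance preserving bijection $\varphi_t:D_t\to R_t$ between closed, possibly empty, sets $D_t\subset X_2$ and $R_t\subset X_1$, such that
\[
\|UF(x)-VF(\varphi_t(x))\|_t=0,\qquad F\in\Lip(X_1,E_1),\ x\in D_t.
\]
For all separable sets $S_j\subset X_j$, the set $\{t:S_1\subset R_t,\ S_2\subset D_t\}$ is norming. In particular:
\begin{itemize}
\item[(a)] If $E_2$ has trivial centralizer, then $UF=V\circ F\circ\varphi$ for a distance preserving bijection $\varphi:X_2\to X_1$.
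\item[(b)] If $X_1$ and $X_2$ are separable, then $\varphi_t$ maps all of $X_2$ onto $X_1$ for a norming set of $t$. Hence $X_1$ and $X_2$ are isometric.
\end{itemize}
\end{theorem}

Taking $S_2=\{x\}$ shows that $V$ and $(\varphi_t)$ determine $U$. The converse of (a) is obvious. For a nontrivial centralizer and noncompact spaces we do not characterize the families $(\varphi_t)$ which occur. The proof uses a substitute for Baire's theorem.

\begin{lemma}\label{baire}
The intersection of a sequence of open norming sets $O_n\subset Y_E$ is norming.
\end{lemma}
\begin{proof}
Let $0<c<\|e_0\|$. Given $e_{n-1}$ with $\|e_{n-1}\|>c$, choose $t_n\in O_n$ with $\|e_{n-1}\|_{t_n}>c$ and a continuous bump $z_n$ for $(t_n,O_n)$. Put $e_n=z_ne_{n-1}$, so that $\|e_n\|\ge\|e_n\|_{t_n}>c$. The sets $\{t:\|e_n\|_t\ge c\}$ are nonempty, compact and decreasing, and the $n$th lies in $O_n$. A common point $t$ belongs to every $O_n$ and satisfies $\|e_0\|_t\ge c$.
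\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}]
By Proposition \ref{split}, $U$ preserves $\|\cdot\|_\infty$ and $L$, so it restricts to a surjective isometry $V:E_1\to E_2$. We may assume that $E_1=E_2=E$ and that $U$ fixes the constants.

Let $x\in X_2$ and $\xi\in\ex(E)$. By Lemma \ref{extreme}, $k=\xi\circ\delta_x\circ U$ belongs to $\ex(\Lip(X_1,E))$, and $k|_E=\xi$. For a Lipschitz function $f:X_1\to[0,1]$ put $k_1(F)=k(fF)$ and $k_2=k-k_1$. Since $\|fF+(1-f)G\|_\infty\le\max\{\|F\|_\infty,\|G\|_\infty\}$, we have $\|k_1\|+\|k_2\|\le1$. As $k$ is extreme, $k_1=\|k_1\|k$. Hence there is a positive unital linear functional $\chi$ on $\Lip(X_1,\R)$ with $k(fF)=\chi(f)k(F)$ for all $f$ and $F$.

Define $\theta_x(f)e=U(f\otimes e)(x)$. Then $\xi(\theta_x(f)e)=\chi(f)\xi(e)$. As $\xi$ was arbitrary, $\theta_x$ is a positive unital linear map from $\Lip(X_1,\R)$ into $Z(E)=C(Y_E,\R)$. Since $U$ preserves $L$,
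\begin{equation}\label{theta}
\|\theta_x(f)-\theta_{x'}(f)\|\le L(f)\,d(x,x').
\end{equation}
If $\|F(\cdot)\|\le f$ and $\eps>0$, then $F=(f+\eps)G$ with $G\in\Lip(X_1,E)$ and $\|G\|_\infty\le1$. So $|k(F)|\le\chi(f)$. Applied to $F-F(w)$, where $w\in X_1$, this gives
\begin{equation}\label{dom}
\|F(\cdot)-F(w)\|\le f\quad\Longrightarrow\quad|\xi(UF(x)-F(w))|\le\theta_x(f)(\kappa(\xi)).
\end{equation}

Let $\theta'_w$, $w\in X_1$, be the corresponding maps for $U^{-1}$. For a point $y$ of either space put $m_y=\min\{d(\cdot,y),1\}$. We claim that $\theta_x(m_w)=\theta'_w(m_x)$. Let $\|e\|=1$ and $F=U^{-1}(m_x\otimes e)$. Then $L(F)\le1$ and $\|F-e/2\|_\infty\le1/2$, so $\|F(\cdot)-F(w)\|\le m_w$. Also $UF(x)=0$ and $F(w)=\theta'_w(m_x)e$. Taking the supremum over $e$ in \eqref{dom} gives $\theta'_w(m_x)\le\theta_x(m_w)$ on the range of $\kappa$, hence on $Y_E$. The claim follows by symmetry. Denote this common function by $\rho(w,x)$. We have $0\le\rho(w,x)\le1$, and by \eqref{theta} and symmetry $\rho$ is $1$-Lipschitz in each variable.

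For $t\in Y_E$ consider the closed set
\[
G_t=\{(w,x)\in X_1\times X_2:\rho(w,x)(t)=0\}.
\]
Let $(w,x)\in G_t$. Every $F\in\Lip(X_1,E)$ satisfies $\|F(\cdot)-F(w)\|\le c\,m_w$ for some $c$, so \eqref{dom} gives $\|UF(x)-F(w)\|_t=0$. Likewise positivity gives $\theta_x(f)(t)=f(w)$ for $f\in\Lip(X_1,\R)$. If also $(w',x')\in G_t$, then \eqref{theta} with $f=\min\{d(\cdot,w),d(w,w')\}$ gives $d(w,w')\le d(x,x')$. By symmetry equality holds. So $G_t=\{(\varphi_t(x),x):x\in D_t\}$ for a distance preserving bijection $\varphi_t:D_t\to R_t$. The sets $D_t$ and $R_t$ are closed, since $G_t$ is closed and the spaces are complete.

It remains to prove the norming property. For $x\in X_2$ and $n\ge1$ consider the open set
\[
O_n(x)=\{t:\rho(w,x)(t)<1/n\ \text{for some } w\in X_1\}.
\]
If $\|e\|=1$, then
\[
\sup_{w\in X_1}\|(1-\rho(w,x))e\|=\|U^{-1}((1-m_x)\otimes e)\|_\infty=1.
\]
So for $0<\eps<1/n$ there are $w$ and $\xi\in\ex(E)$ with $\big(1-\rho(w,x)(\kappa(\xi))\big)\xi(e)>1-\eps$. Then $\kappa(\xi)\in O_n(x)$ and $\|e\|_{\kappa(\xi)}>1-\eps$. Thus $O_n(x)$ is norming.

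Suppose that $t\in\bigcap_nO_n(x)$, and choose $w_n$ with $\rho(w_n,x)(t)<1/n$. Since $m_{w_n}+m_{w_l}\ge\min\{d(w_n,w_l),1\}$, the positivity of $\theta_x$ shows that $(w_n)$ is a Cauchy sequence. Its limit $w$ satisfies $(w,x)\in G_t$, so $x\in D_t$. Thus $\{t:x\in D_t\}$ contains a countable intersection of open norming sets. By symmetry so does $\{t:w\in R_t\}$ for each $w\in X_1$. Let $w$ and $x$ run through countable dense subsets of $S_1$ and $S_2$, and apply Lemma \ref{baire}. As $D_t$ and $R_t$ are closed, the norming property follows.

For (b) take $S_j=X_j$. In (a) there is only one $t$, and $\|\cdot\|_t=\|\cdot\|$. Taking singletons for $S_j$ shows that $D_t=X_2$ and $R_t=X_1$.
\end{proof}

Separability cannot be dropped from (b), even for values in $C(Y)$. The idea of the following example is the collapsing of cardinals, which Ozawa \cite{oz} used in a similar way for homogeneous $AW^*$-algebras.

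\begin{example}
Let $\Gamma$ be an uncountable set, and give $\Gamma$ and $\N$ the metric in which distinct points have distance $1$. There is a unital commutative $C^*$-algebra $E$ such that $\Lip(\Gamma,E)$ and $\Lip(\N,E)$ are complex-linearly isometric.

Let $\Omega$ be the set of injections $\omega:\N\to\Gamma$. It is closed in $\Gamma^{\N}$, hence completely metrizable. Let $E$ be the quotient of $\ell^\infty(\Omega)$ by the closed ideal of functions which vanish off a meager set. By Baire's theorem $E\ne0$. The norm of a class is the least $c$ such that a representative has modulus at most $c$ off a meager set.

Call a family of disjoint open sets with dense union a \emph{partition}. A union of nowhere dense sets, one inside each member of a partition, is nowhere dense. So a set which is meager in each member is meager. It follows that a bounded family in $E$, indexed by a partition, can be glued to a unique element of $E$, and that gluing does not increase the bound.

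Put $\Omega_{n,\gamma}=\{\omega:\omega(n)=\gamma\}$. For fixed $n$ these sets form a partition. They also do so for fixed $\gamma$, because each finite injection extends to an injection whose range contains $\gamma$. For bounded $F:\Gamma\to E$ and $G:\N\to E$ define $UF:\N\to E$ and $WG:\Gamma\to E$ by
\[
UF(n)=F(\gamma),\qquad WG(\gamma)=G(n)\qquad\text{on }\Omega_{n,\gamma}.
\]
The maps $U$ and $W$ are complex-linear and mutually inverse, and neither increases the supremum norm. On $\Omega_{n,\gamma}\cap\Omega_{n',\gamma'}$ we have $UF(n)-UF(n')=F(\gamma)-F(\gamma')$, and for fixed $n,n'$ these intersections form a partition. Hence $L(UF)\le L(F)$. In the same way $L(WG)\le L(G)$. Therefore $U$ is a surjective isometry, although $\Gamma$ and $\N$ have different cardinalities.
\end{example}

\end{document}
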